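\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{ques}{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
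\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\text{\rm id}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\actson}{\curvearrowright}

\begin{document}
\title[Regular inclusions: Intermediate subalgebras]{Inclusions with a regular operator valued weight:\\ Intermediate subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the intermediate von Neumann algebras of any inclusion $M_0 \subset M_1$ carrying a regular operator valued weight in the sense of Enock and Nest. Each of them is the commutant in $M_1$ of its relative commutant in the Jones tower, and their lattice can be read off the standard invariant. Nothing is assumed about the index, the depth, the type, the centers or the relative commutant, and no conditional expectation is required. This gives an infinite index counterpart of Bisch's theorem, and a common source for the Galois correspondences for group actions and for the splitting theorem of Ge and Kadison. It applies to the crossed-product by every action of a locally compact quantum group, outer or not. For free actions of locally compact groups on arbitrary von Neumann algebras, we compute the lattice in terms of the action on the center.
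\end{abstract}

\maketitle

\section{Introduction}

Galois theory for von Neumann algebras starts from an inclusion $M_0 \subset M_1$ and asks for a description of the lattice $\cL(M_0 \subset M_1)$ of {\it intermediate subalgebras}, that is, of von Neumann algebras $N$ with $M_0 \subset N \subset M_1$. Three kinds of answers are classical.
\begin{enumerate}[(A)]
\item For an irreducible ${\rm II}_1$ subfactor of finite index, Bisch \cite{Bi94} showed that the intermediate subfactors correspond to certain projections in the standard invariant. See \cite{NV00} for a formulation with coideals in depth 2.
\item For outer actions of discrete groups and minimal actions of compact (quantum) groups on factors, they correspond to subgroups or coideals \cite{Ch78,ILP98,To09}.
\item If $Q$ is a factor, every von Neumann algebra between $Q \ot 1$ and $Q \ovt P$ is of the form $Q \ovt P_0$ \cite{GK96,SZ99}.
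\end{enumerate}
Variants of (B) and (C) for discrete groups or equivalence relations acting on algebras with a center can be found in \cite{Ao03,CS16,Su20}.

In (A), (B) and (C), either the inclusion or its basic construction has a normal conditional expectation. This is typically lost for a crossed-product $Q \subset Q \rtimes G$ by a group which is neither discrete nor compact. Boutonnet and Brothier \cite{BB18} conjectured that if $Q' \cap (Q \rtimes G) = \C$, the intermediate subfactors still come from closed subgroups, and they asked what happens for quantum groups. They treated totally disconnected groups acting on semi-finite factors, under an outerness condition which Nishihara \cite{Ni26} showed to be automatic. Further cases are due to Isono \cite{Is25} and to Houdayer and Marrakchi \cite[Theorem 5.26]{HM26}. Earlier, Enock \cite{En99} had stated a bijection between intermediate subfactors and coideals for irreducible inclusions of depth 2 with a regular operator valued weight.

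All of this work beyond conditional expectations concerns irreducible inclusions of depth 2, where a group or a quantum group is available. In this article we drop both irreducibility and the condition on the depth. We only keep the following condition, which plays the role of the existence of Haar measure. Recall that a normal faithful semi-finite operator valued weight $T_1$ from $M_1$ to $M_0$ produces operator valued weights $T_k$ from $M_k$ to $M_{k-1}$ along the Jones tower $M_0 \subset M_1 \subset M_2 \subset \cdots$. All von Neumann algebras are assumed to have separable predual.

\begin{defn*}[\cite{EN96}]
The operator valued weight $T_1$ is {\it regular} if $T_2$ is semi-finite on $M_0' \cap M_2$ and $T_3$ is semi-finite on $M_1' \cap M_3$. We call an inclusion regular\footnote{This is unrelated to $M_1$ being generated by the normalizer of $M_0$.} if it admits such a $T_1$.
\end{defn*}

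This class contains the finite index subfactors, the discrete inclusions of \cite{ILP98}, the inclusions $Q \subset Q \ovt P$, and the crossed-product inclusions of arbitrary actions of locally compact quantum groups. It is stable under tensor products and under the basic construction.

By the {\it standard invariant} we mean the system of algebras $M_i' \cap M_j$, $0 \leq i \leq j$, with their inclusions. Tensoring with $\B(\ell^2)$ changes neither this invariant nor the lattice $\cL(M_0 \subset M_1)$. So we may assume that $M_0$ is properly infinite, and then the tower extends downwards to a sequence $(M_k)_{k \in \Z}$. This assumption is understood whenever a negative index appears. Our main result reads as follows.

\begin{letterthm}\label{main}
Let $M_0 \subset M_1$ be a regular inclusion of von Neumann algebras. Every intermediate subalgebra $N$ satisfies
\[N = M_1 \cap (N' \cap M_4)' \qquad \text{and} \qquad N = M_0 \vee (N \cap M_{-3}').\]
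The map $N \mapsto N \cap M_{-3}'$ is an isomorphism from $\cL(M_0 \subset M_1)$ onto the lattice of commutants in $M_{-3}' \cap M_1$ of von Neumann subalgebras of $M_0' \cap M_4$.

In particular, regular inclusions with isomorphic standard invariants have isomorphic lattices of intermediate subalgebras.
\end{letterthm}

Some hypothesis is needed: there are subfactors with trivial standard invariant and a continuum of intermediate subfactors, see Example \ref{hsm}.

Say that the inclusion has {\it depth} 2 if the $M_0$-$M_1$-bimodule $L^2(M_2)$ is contained in a multiple of $L^2(M_1)$. In that case one step of the tower is enough.

\begin{letterthm}\label{depth two}
For a regular inclusion of depth 2, Theorem \ref{main} holds with $M_2$ and $M_{-1}$ in place of $M_4$ and $M_{-3}$.

In particular, let a locally compact quantum group $\G$ act in any way on a von Neumann algebra $Q$, with crossed-product $M \subset \B(L^2(\G)) \ovt Q$. Then every intermediate subalgebra $Q \subset N \subset M$ is the commutant in $M$ of $N' \cap (\B(L^2(\G)) \ovt Q)$.
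\end{letterthm}

The proof has two parts. In the first one we encode $N$ by the closure of its square integrable elements in the graph norm of the Tomita operator. The usual $L^2$-closure does not determine $N$, but this one does. We show that it is preserved by all operators in $M_0 \vee JM_0J$ that are bounded for the graph norm, and that a suitable generalized conditional expectation of Accardi and Cecchini \cite{AC82} is such an operator. This gives a general splitting theorem, Theorem \ref{splitting}, with no averaging over unitaries and no approximation property.

Of course $N$ may have no square integrable element except $0$. This happens for $Q \rtimes H \subset Q \rtimes G$ as soon as $H$ is not open, see \cite[Section 5]{BB18}. The second part removes this obstruction by going one step down the tunnel: we construct an operator valued weight from $M_1$ to $M_{-1}$ which is semi-finite on $M_0$, and hence on all intermediate subalgebras at once.

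We give two applications in which the lattice is explicit. The first one treats free actions on measure spaces, strictly outer actions on factors and the cases in between in a single statement.

\begin{letterthm}\label{free}
Consider an action $\sigma: G \actson Q$ of a second countable locally compact group such that $Q' \cap (Q \rtimes G) \subset Q$. Let $G$ act on $L^\infty(G) \ovt \cZ(Q)$ by right translations on the first factor and by $\sigma$ on the second. Then $D \mapsto (Q \rtimes G) \cap D'$ is an order reversing bijection from the set of $G$-invariant von Neumann algebras
\[1 \ot \cZ(Q) \subset D \subset L^\infty(G) \ovt \cZ(Q)\]
onto $\cL(Q \subset Q \rtimes G)$.
\end{letterthm}

Writing $\cZ(Q) = L^\infty(X)$, the intermediate subalgebras are thus classified by the intermediate non-singular $G$-spaces $G \times X \to Y \to X$. As a consequence, the algebras between any von Neumann algebra and its continuous core are classified in terms of the flow of weights, see Corollary \ref{core}.

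The second application merges (B) and (C). The notations are recalled in Section \ref{section crossed}.

\begin{letterthm}\label{tensor}
Consider a strictly outer action of a locally compact quantum group $\G$ on a factor $Q$, with crossed-product $M$, and let $P$ be any von Neumann algebra. Then $C \mapsto (1 \ot Q) \vee C$ is a bijection from the set of von Neumann subalgebras $C \subset P \ovt L^\infty(\hG)$ satisfying $(\id \ot \Delta_{\hG}^{\rm op})(C) \subset C \ovt L^\infty(\hG)$ onto $\cL(1 \ot Q \subset P \ovt M)$.
\end{letterthm}

For trivial $\G$ this is (C). For $P = \C$ it is the correspondence of \cite{En99}, which we do not use, and it includes the conjecture of \cite{BB18} in the separable case. Our contribution lies in the reducible case and in higher depth. We leave one point open.

\begin{ques}
Does the conclusion of Theorem \ref{depth two} hold for regular inclusions of any depth? See Remark \ref{expected} for a partial answer.
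\end{ques}

\tableofcontents

\section{Preliminaries}

\subsection{General notations}

Inclusions are unital. The center of $M$ is $\cZ(M)$, its standard Hilbert space is $L^2(M)$, and the modular conjugation is $J_M$, or simply $J$. A subset of $M$ is {\it total} if its span is ultraweakly dense. We abbreviate normal faithful semi-finite to {\it nfs}, and write $\cP(M,Q)$ for the set of nfs operator valued weights from $M$ to $Q$.

Put $g_n(z) = \sqrt{n/\pi}\, e^{-nz^2}$. Given a flow $\beta$ on $M$, the {\it Gaussian averages} of $x \in M$ are the elements $x_n = \int_\R g_n(t)\beta_t(x)\,dt$. They converge strongly to $x$ and are entire, with $\beta_z(x_n) = \int_\R g_n(t-z)\beta_t(x)\,dt$.

\subsection{Modular theory and operator valued weights}\label{section modular}

We refer to \cite[Chapters VI--IX]{Ta03}, \cite{Ha79} and \cite[Section 10]{EN96} for this section. Let $\Psi$ be an nfs weight on $M$, with modular flow $\sigma$ and GNS map $\Lambda = \Lambda_\Psi: \cn_\Psi \to L^2(M)$. Put $\ca_\Psi = \cn_\Psi \cap \cn_\Psi^*$, and let $S = J\Delta^{1/2}$ be the closure of $\Lambda(x) \mapsto \Lambda(x^*)$, $x \in \ca_\Psi$. Two standard facts will be used repeatedly.
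\begin{enumerate}[(F1)]
\item Let $x \in M$ and $\xi \in L^2(M)$. Then $x \in \cn_\Psi$ and $\Lambda(x) = \xi$ if and only if $xJ\Lambda(y) = JyJ\xi$ for all $y \in \cn_\Psi$. Given $\xi$, such an $x$ exists as soon as $\Vert JyJ\xi \Vert \leq c\Vert \Lambda(y) \Vert$ for some constant $c$ and all $y \in \cn_\Psi$.
\item If $v \in M$ is entire, then $\cn_\Psi v \subset \cn_\Psi$ and $\Lambda(xv) = J\sigma_{i/2}(v)^*J\Lambda(x)$ for $x \in \cn_\Psi$. Moreover $\Psi(v^*v) = \Psi(\sigma_{i/2}(v)\sigma_{i/2}(v)^*)$ in $[0,+\infty]$.
\end{enumerate}

For $T \in \cP(M,Q)$, let $\cn_T$ be the left ideal of elements $x \in M$ such that $T(x^*x)$ is bounded. We say that $T$ is {\it semi-finite on} a von Neumann subalgebra $N \subset M$ if $\cn_T \cap N$ is ultraweakly dense in $N$, or equivalently if $1$ lies in its closure. This property passes to larger subalgebras.

Take a faithful normal state $\varphi$ on $Q$, with vector $\Omega \in L^2(Q)$, and put $\Psi = \varphi \circ T$. Then $\sigma^\Psi$ restricts to $\sigma^\varphi$ on $Q$ and commutes with $T$; the same holds for weights $\varphi$. An element $x$ belongs to $\cn_T$ if and only if $\Psi(q^*x^*xq) \leq c\,\varphi(q^*q)$ for some $c$ and all $q \in Q$. In that case
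\[\Lambda_T(x): q\Omega \mapsto \Lambda_\Psi(xq)\]
defines a bounded operator from $L^2(Q)$ to $L^2(M)$, which does not depend on $\varphi$. The map $\Lambda_T$ is injective, $\Lambda_\Psi(\cn_T)$ is dense in $L^2(M)$, and for $y \in M$, $q \in Q$ we have
\begin{equation}\label{LambdaT}
\Lambda_T(yxq) = y\Lambda_T(x)q, \qquad \Lambda_T(x)J_QqJ_Q = J_MqJ_M\Lambda_T(x).
\end{equation}
For a von Neumann subalgebra $B \subset M$, we consider the $Q$-$Q$-bimodule
\[\cK(T,B) := \overline{\operatorname{span}}\; Q\,\Lambda_T(\cn_T \cap B)\,L^2(Q) \subset L^2(M).\]

\subsection{The Jones tower}\label{section tower}

Suppose that $Q \subset M$ act on some Hilbert space. By \cite{Ha79,Ko86}, every $T \in \cP(M,Q)$ has a unique dual $T^{-1} \in \cP(Q',M')$ such that the spatial derivatives of \cite{Co80} satisfy
\begin{equation}\label{spatial}
\frac{d(\varphi \circ T)}{d\psi'} = \frac{d\varphi}{d(\psi' \circ T^{-1})}
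\end{equation}
for all nfs weights $\varphi$ on $Q$ and $\psi'$ on $M'$. This operation is involutive, reverses compositions, and is compatible with tensor products and with conjugation by unitaries and anti-unitaries.

Now take $T_1 \in \cP(M_1,M_0)$, with $M_0$ properly infinite. We use Longo's picture of the tower \cite{Lo87}. The representations of $M_0$ on $\cH := L^2(M_1)$ and on $L^2(M_0)$ are faithful with properly infinite commutants, so they are equivalent. We identify them, and we get modular conjugations $J_0$ and $J_1$ for $M_0$ and $M_1$ on the same space $\cH$. For $k \in \Z$ set
\[\Gamma = J_0J_1, \quad \gamma = \Ad(\Gamma), \quad M_{k-2} = \gamma(M_k), \quad J_k = J_0\Gamma^k, \quad j_k(x) = J_kx^*J_k.\]
Then $M_k$ is in standard form on $\cH$ with conjugation $J_k$, and
\begin{equation}\label{reflections}
J_kJ_{k+1} = \Gamma, \qquad J_kM_lJ_k = M_{2k-l}'.
\end{equation}
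So $(M_k)_{k \in \Z}$ is the Jones tower. The weights $T_k \in \cP(M_k,M_{k-1})$ are determined by $T_{k+1} = j_k \circ T_k^{-1} \circ j_k$, which gives $T_{k+2} = \gamma^{-1} \circ T_k \circ \gamma$. Hence $T_1$ is regular if and only if
\begin{equation}\label{regular}
T_k \text{ is semi-finite on } M_{k-2}' \cap M_k \text{ for all } k \in \Z.
\end{equation}

The same construction for $T_0 \circ T_1 \in \cP(M_1,M_{-1})$, with the conjugations $J_{-1}$ and $J_1$, produces the tower $(M_{2k-1})_{k \in \Z}$. The next operator valued weight in that tower is
\begin{equation}\label{two steps}
j_1 \circ T_1^{-1} \circ T_0^{-1} \circ j_1 = T_2 \circ T_3 \in \cP(M_3,M_1).
\end{equation}

\section{Graphs and applications}

In this section we fix $T \in \cP(M,Q)$ and a faithful normal state $\varphi$ on $Q$. The notations $\Lambda$, $S$, $J$, $\Delta$ and $\sigma$ refer to $\Psi = \varphi \circ T$.

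\subsection{Definition and first properties}

Let $\cG$ be the domain of $\Delta^{1/2}$. It is a Hilbert space for the graph norm $(\Vert \xi \Vert^2 + \Vert S\xi \Vert^2)^{1/2}$, and $(\Delta^{it})_t$ restricts to a strongly continuous unitary group on it.

\begin{defn}
The {\it graph} of a von Neumann subalgebra $N \subset M$ is the closure $\cG(N)$ of $\Lambda(\ca_\Psi \cap N)$ inside $\cG$.
\end{defn}

\begin{lem}\label{membership}
If $x \in \ca_\Psi$ and $\Lambda(x) \in \cG(N)$, then $x \in N$.
\end{lem}
\begin{proof}
Choose $x_n \in \ca_\Psi \cap N$ with $\Lambda(x_n) \to \Lambda(x)$ and $\Lambda(x_n^*) \to \Lambda(x^*)$. By (F1), we have $x_n\eta \to x\eta$ and $x_n^*\eta \to x^*\eta$ for all $\eta$ in the dense subspace $J\Lambda(\cn_\Psi)$. For $\eta,\eta'$ in this subspace and $y \in N'$, we get
\[\langle yx\eta,\eta' \rangle = \lim_n \langle yx_n\eta,\eta' \rangle = \lim_n \langle y\eta,x_n^*\eta' \rangle = \langle xy\eta,\eta' \rangle.\]
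So $x \in N'' = N$.
\end{proof}

Put $\cQ = Q \vee JQJ$. The flow $\beta_t = \Ad(\Delta^{it})$ and the conjugation by $J$ preserve both $\cQ$ and $\cQ'$. Set
\[\cD := \{Z \in \cQ \, \vert \, Z\cG \subset \cG\}.\]
This is a $\beta$-invariant unital algebra, and its elements are bounded on $\cG$ by the closed graph theorem. The next lemma is a form of the usual criterion for a core of an analytic generator, compare \cite{CZ76}.

\begin{lem}\label{density}
Let $\cI \subset \cD$ be a $\beta$-invariant subspace which is ultraweakly dense in $\cQ$. For all $\xi \in \cG$, the closure of $\cI\xi$ inside $\cG$ contains $\cD\xi$.
\end{lem}
\begin{proof}
Denote this closure by $\cG_0$. For $Z \in \cQ$, let $Z_n$ be its Gaussian averages with respect to $\beta$. Then $Z_n\xi \in \cG$ and
\[\Delta^{1/2}Z_n\xi = \int_\R g_n(t+i/2)\beta_t(Z)\Delta^{1/2}\xi \, dt.\]
So for fixed $n$, the map $Z \mapsto Z_n\xi$ is continuous from the ultraweak topology of $\cQ$ to the weak topology of $\cG$.

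If $Z \in \cD$, then $t \mapsto \beta_t(Z)\xi$ is a bounded continuous function with values in $\cG$, and $Z_n\xi$ is its integral against $g_n$ in that Hilbert space. This has two consequences. First, $Z_n\xi \in \cG_0$ for $Z \in \cI$, hence for all $Z \in \cQ$ by continuity. Second, $Z_n\xi \to Z\xi$ in $\cG$ for all $Z \in \cD$. The lemma follows.
\end{proof}

Let $\cE$ be the span of the operators $aJbJ$, where $a,b \in Q$ are entire for $\sigma^\varphi$. It is a $\beta$-invariant unital subalgebra of $\cD$, ultraweakly dense in $\cQ$. If $N$ contains $Q$, then (F2) shows that $\cE$ preserves $\Lambda(\ca_\Psi \cap N)$. Lemma \ref{density} therefore yields the following.

\begin{cor}\label{invariance}
For every intermediate subalgebra $Q \subset N \subset M$, the graph $\cG(N)$ is invariant under $\cD$.
\end{cor}

\subsection{Relative commutants}

Consider a von Neumann subalgebra $R \subset Q$, put $B = R' \cap M$ and assume that $T$ is semi-finite on $B$. We will construct an element of $\cD$ that maps $\cG$ into $\cG(B)$. Note that $B$ is not $\sigma$-invariant in general.

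We first adapt the state $\varphi$ to $R$. Let $\cU$ be a countable group of unitaries generating $R$. Take a probability measure $\mu$ with full support on $\cU$, and put $\nu = \sum_{n \geq 1} 2^{-n}\mu^{*n}$, so that $\mu(u)\nu(w) \leq 2\nu(uw)$. Starting from any faithful normal state $\varphi_0$ on $Q$, we choose from now on
\[\varphi = \sum_{w \in \cU} \nu(w)\,\varphi_0(w^* \cdot w).\]
For $u \in \cU$ we have $\varphi(u^* \cdot u) \leq 2\mu(u)^{-1}\varphi$, and hence $\Psi(u^* \cdot u) \leq 2\mu(u)^{-1}\Psi$. The first inequality gives $c_u \in Q$ with $u\Omega = J_Qc_uJ_Q\Omega$. Then
\begin{equation}\label{cu}
\Lambda(xu) = Jc_uJ\Lambda(x), \quad \text{for all } x \in \cn_\Psi.
\end{equation}
Indeed, this holds for $x \in \cn_T$ by \eqref{LambdaT}, and it extends by density thanks to the second inequality.

\begin{lem}\label{graphB}
We have $\cG(B) = \{\xi \in \cG \, \vert \, u\xi = Jc_uJ\xi \text{ for all } u \in \cU\}$.
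\end{lem}
\begin{proof}
One inclusion follows from \eqref{cu}. For the other, associate with any $\xi \in \cG$ the operator $L_\xi: J\Lambda(y) \mapsto JyJ\xi$, with domain $J\Lambda(\cn_\Psi)$. It commutes with $M'$. Also $L_{S\xi} \subset L_\xi^*$: this holds for $\xi \in \Lambda(\ca_\Psi)$ by (F1), and passes to limits in $\cG$. In particular $L_\xi$ is closable.

Assume that $\xi$ lies in the right hand side, and take $u \in \cU$ and $y \in \cn_\Psi$. For $x \in \cn_\Psi$, (F1) and \eqref{cu} give $xuJ\Lambda(y) = Jyc_uJ\Lambda(x)$. Applying $J$ and using (F1) again, we find that $yc_u \in \cn_\Psi$ and $uJ\Lambda(y) = J\Lambda(yc_u)$. Hence
\[L_\xi uJ\Lambda(y) = JyJ\,Jc_uJ\xi = JyJu\xi = uL_\xi J\Lambda(y).\]
So the closure $L$ of $L_\xi$ is affiliated with $B$.

Let $e_n$ and $e_n'$ be the spectral projections of $\vert L^* \vert$ and $\vert L \vert$ for the interval $[0,n]$. Then $x_n := Le_n' \in B$ extends $e_nL$, while $x_n^*$ extends $e_n'L^*$. Since $e_n, e_n' \in M$, (F1) shows that $x_n \in \ca_\Psi$, with $\Lambda(x_n) = e_n\xi$ and $\Lambda(x_n^*) = e_n'S\xi$. Thus $\Lambda(x_n) \to \xi$ in $\cG$.
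\end{proof}

The restriction of $\Psi$ to $B$ is an nfs weight. Its GNS space is the closure $\cH_B$ of $\cG(B)$ in $L^2(M)$, and its Tomita operator $J_B\Delta_B^{1/2}$ is the restriction of $S$ to $\cG(B)$. Let $f$ be the orthogonal projection onto $\cH_B$, and put
\[V := J_BfJ \in \B(L^2(M)).\]
This is a partial isometry with $VV^* = f$. For $x \in M$, the compression of $JxJ$ to $\cH_B$ commutes with $B$. So there is a unique $\Phi(x) \in B$ that acts on $\cH_B$ as $VxV^*$. The map $\Phi: M \to B$ is the generalized conditional expectation of \cite{AC82,Pe84}.

\begin{prop}\label{keyprop}
For $x \in \ca_\Psi$ we have $\Phi(x) \in \ca_\Psi \cap B$ and $\Lambda(\Phi(x)) = V\Lambda(x)$. Moreover, $V$ belongs to $\cD$.
\end{prop}
\begin{proof}
For $x \in \cn_\Psi$ and $y \in \cn_\Psi \cap B$, (F1) gives
\[\Phi(x)J_B\Lambda(y) = J_BfJxJ\Lambda(y) = J_BfyJ\Lambda(x) = J_ByJ_BV\Lambda(x).\]
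By (F1) for $B$, we get $\Phi(x) \in \cn_\Psi$ and $\Lambda(\Phi(x)) = V\Lambda(x)$. Since $\Phi(x^*) = \Phi(x)^*$, this proves the first assertion and shows that $VS \subset SV$. So $V\cG \subset \cG$, and it remains to prove that $V$ commutes with $\cQ'$.

Let $a \in \cQ'$ be entire for $\beta$. It preserves $\cG$, and
\begin{equation}\label{Sa}
Sa\xi = J\beta_{-i/2}(a)J\,S\xi, \quad \text{for all } \xi \in \cG.
\end{equation}
It also commutes with $u$ and $Jc_uJ$ for $u \in \cU$, so it preserves $\cG(B)$ by Lemma \ref{graphB}. Hence $\cH_B$ is invariant under $\cQ'$, that is, $f \in \cQ$. We obtain two $*$-representations of $\cQ'$ on $\cH_B$,
\[\pi_1(a) = a\vert_{\cH_B} \qquad \text{and} \qquad \pi_2(a) = J_B\,\pi_1(JaJ)\,J_B.\]
They satisfy $aV = \pi_1(a)V$ and $Va = \pi_2(a)V$, so we only have to check that $d := \pi_1 - \pi_2$ vanishes.

Restricting \eqref{Sa} to $\cG(B)$ gives the first relation below, for all entire $a \in \cQ'$. The second one follows by taking adjoints and renaming $\beta_{i/2}(a^*)$ as $a$:
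\[\pi_2(\beta_{-i/2}(a))\Delta_B^{1/2} \subset \Delta_B^{1/2}\pi_1(a), \qquad \pi_1(\beta_{-i/2}(a))\Delta_B^{1/2} \subset \Delta_B^{1/2}\pi_2(a).\]
Therefore $-d(\beta_{-i/2}(a))\Delta_B^{1/2} \subset \Delta_B^{1/2}d(a)$. Take $\xi,\eta \in \cH_B$ with compact spectral support for $\log \Delta_B$. The entire function
\[F(z) = \langle d(\beta_z(a))\Delta_B^{iz}\xi,\Delta_B^{i\bar z}\eta \rangle\]
is bounded on horizontal strips and satisfies $F(z - i/2) = -F(z)$. By Liouville's theorem it is constant, hence zero. So $d(a) = 0$, and $d = 0$ by density.
\end{proof}

\subsection{Application: a splitting theorem}

\begin{thm}\label{splitting}
Consider von Neumann algebras $R \subset Q \subset M$ with $\cP(Q,R) \neq \emptyset$, and put $B = R' \cap M$. Assume that $T \in \cP(M,Q)$ is semi-finite on $B$, and that $\cK(T,B)$ contains a $Q$-$Q$-subbimodule isomorphic to $L^2(M)$.

Then every intermediate subalgebra $Q \subset N \subset M$ on which $T$ is semi-finite satisfies
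\[N = Q \vee (N \cap B).\]
\end{thm}
\begin{proof}
Keep the above notations and put $N_0 = Q \vee (N \cap B)$.

{\bf Step 1.} For all $t \in \R$, the operator $\beta_t(V)$ maps $\Lambda(\ca_\Psi \cap N)$ into $\Lambda(\ca_\Psi \cap N_0)$.

Take $x \in \ca_\Psi \cap N$. By Proposition \ref{keyprop}, $\beta_t(V)\Lambda(x) = \Lambda(y)$, where $y = \sigma_t(\Phi(\sigma_{-t}(x)))$ lies in $\ca_\Psi \cap \sigma_t(B)$. Since $\beta_t(V) \in \cD$, Corollary \ref{invariance} and Lemma \ref{membership} show that $y \in N$.

As $\cP(Q,R)$ is non-empty, there is an nfs weight $\psi$ on $Q$ whose modular flow preserves $R$. The unitary $w_t = (D\varphi:D\psi)_t \in Q$ satisfies $\sigma_t(R) = w_tRw_t^*$, and so $\sigma_t(B) = w_tBw_t^*$. Hence $y \in w_t(N \cap B)w_t^* \subset N_0$.

{\bf Step 2.} The span $\cI$ of the sets $\cE\beta_t(V)\cE$, $t \in \R$, is ultraweakly dense in $\cQ$.

Its closure is a two sided ideal containing $f = VV^*$, so it is enough to see that the central support $z$ of $f$ in $\cQ$ equals $1$. By \eqref{LambdaT}, the space $\cK(T,B)$ is contained in the closed span of $\cQ\cH_B$, which is the range of $z$. The assumption provides an isometry $v \in \cQ'$ with $zv = v$. Then $z = v^*zv = 1$.

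{\bf Step 3.} Conclusion.

The subspace $\cI \subset \cD$ is $\beta$-invariant. For $x \in \ca_\Psi \cap N$, Step 1 gives $\cI\Lambda(x) \subset \cG(N_0)$. Since $1 \in \cD$, Lemma \ref{density} implies that $\Lambda(x) \in \cG(N_0)$, and so $x \in N_0$ by Lemma \ref{membership}. Finally $\ca_\Psi \cap N$ is ultraweakly dense in $N$, because $\Psi$ is semi-finite on $N$.
\end{proof}

\section{Regular inclusions}

\subsection{Notations and tools}

We work in the tower $(M_k)_{k \in \Z}$ of Section \ref{section tower}. Each $L^2(M_k)$ is identified with $\cH$, with conjugation $J_k$. Our first tool is a version for operator valued weights of the push-down lemma of \cite[Section 2]{ILP98}.

\begin{lem}\label{pushdown}
Let $\xi \in \B(\cH)$ satisfy $\xi J_0qJ_0 = J_1qJ_1\xi$ for all $q \in M_0$, so that $\xi\xi^* \in M_2$. If $T_2(\xi\xi^*)$ is bounded, then $\xi = \Lambda_{T_1}(x)$ for some $x \in \cn_{T_1}$.
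\end{lem}
\begin{proof}
Take a faithful normal state $\varphi$ on $M_0$, with vector $\Omega$. Put $\Psi = \varphi \circ T_1$, $\eta = \xi\Omega$ and $c = \Vert T_2(\xi\xi^*) \Vert$. For any faithful normal positive functional $\omega$ on $M_1$, \eqref{spatial} gives
\[\frac{d(\omega \circ T_2)}{d(\varphi \circ j_1)} = \frac{d\omega}{d(\Psi \circ j_1)}.\]
By definition of the spatial derivative, the quadratic form of the left hand side takes the value $\omega(T_2(\xi\xi^*))$ at $\eta$, and the form of the right hand side is the closure of $\Lambda_\Psi(y) \mapsto \omega(yy^*)$, $y \in \cn_\Psi$. So there are $y_n \in \cn_\Psi$ with $\Lambda_\Psi(y_n) \to \eta$ and $\lim_n \omega(y_ny_n^*) \leq c\,\omega(1)$.

If $\zeta \in \cH$ is a vector whose functional on $M_1$ is dominated by $\omega$, then for $y \in \cn_\Psi$,
\[\vert \langle J_1yJ_1\eta,\zeta \rangle \vert = \lim_n \vert \langle J_1\Lambda_\Psi(y),y_n^*\zeta \rangle \vert \leq (c\,\omega(1))^{1/2}\Vert \Lambda_\Psi(y) \Vert.\]
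Given any $\zeta$, we can choose such an $\omega$ with $\omega(1)$ arbitrarily close to $\Vert \zeta \Vert^2$. Hence $\Vert J_1yJ_1\eta \Vert \leq c^{1/2}\Vert \Lambda_\Psi(y) \Vert$, and (F1) gives $x \in \cn_\Psi$ with $\eta = \Lambda_\Psi(x)$.

By (F2), $\xi q\Omega = \Lambda_\Psi(xq)$ for all entire $q \in M_0$. This passes to strong limits by (F1), so it holds for all $q \in M_0$. Thus $x \in \cn_{T_1}$ and $\Lambda_{T_1}(x) = \xi$.
\end{proof}

The next lemma is what remains, in arbitrary depth, of the Fourier transform between relative commutants studied in \cite{EN96}.

\begin{lem}\label{total}
If $T_2$ is semi-finite on $M_0' \cap M_2$, then $\cK(T_1,M_{-1}' \cap M_1) = L^2(M_1)$.
\end{lem}
\begin{proof}
Take $a,b \in \cn_{T_2} \cap M_0'$ and put $\zeta = \Lambda_{T_2}(a)$. By \eqref{LambdaT},
\begin{equation}\label{zeta}
\zeta \in M_0' \qquad \text{and} \qquad \zeta J_1mJ_1 = J_2mJ_2\zeta, \quad \text{for all } m \in M_1.
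\end{equation}
The operator $\xi = J_1\zeta J_0$ satisfies $\xi J_0qJ_0 = J_1qJ_1\xi$ for $q \in M_0$. It also commutes with $M_{-1} = \gamma(M_1)$, because \eqref{reflections} gives, for $m \in M_1$,
\[\xi\gamma(m) = J_1\zeta J_1mJ_1J_0 = J_1J_2mJ_2\zeta J_0 = \gamma(m)\xi.\]
Both properties hold for $b^*\xi$ too, and $T_2(b^*\xi\xi^*b) \leq \Vert \xi \Vert^2T_2(b^*b)$ is bounded. By Lemma \ref{pushdown}, $b^*\xi = \Lambda_{T_1}(x)$ for some $x \in \cn_{T_1}$. This $x$ commutes with $M_{-1}$, since $\Lambda_{T_1}$ is injective.

Let $p \in M_0' \cap M_2$ be the projection onto the orthogonal complement of $\cK(T_1,M_{-1}' \cap M_1)$. We have shown that $pb^*\xi = 0$. Letting $b$ tend to $1$ ultraweakly, we get $p\xi = 0$, that is, $\Lambda_{T_2}(J_1pJ_1a) = 0$. So $J_1pJ_1a = 0$. Letting $a$ tend to $1$ gives $p = 0$.
\end{proof}

We come to the change of operator valued weight announced in the introduction.

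\begin{prop}\label{change}
Assume that $T_1$ is semi-finite on $M_{-1}' \cap M_1$, and put $T = T_0 \circ T_1$. There exist $\widetilde T \in \cP(M_1,M_{-1})$ and a bounded injective $M_1$-$M_{-1}$-bimodular operator $r$ on $L^2(M_1)$ such that
\begin{enumerate}[a)]
\item $\cn_{T_0} \subset \cn_{\widetilde T}$;
\item $\cn_T \subset \cn_{\widetilde T}$ and $\Lambda_{\widetilde T}(x) = r\Lambda_T(x)$ for all $x \in \cn_T$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a faithful normal state $\varphi$ on $M_{-1}$ and put $\psi = \varphi \circ T_0$, $\Psi = \psi \circ T_1$ and $\sigma = \sigma^\Psi$. This flow preserves $B := M_{-1}' \cap M_1$ and commutes with $T_1$.

Let $\cW$ be the set of entire elements $w \in B$ such that $\sigma_z(w) \in \cn_{T_1}$ for all $z \in \C$. The set $\{w \in B \, \vert \, T_1(w^*w) \leq 1\}$ is absolutely convex, ultraweakly closed and $\sigma$-invariant, so $\cW$ contains the Gaussian averages of all elements of $\cn_{T_1} \cap B$. Hence $\cW$ is total in $B$, and clearly $\sigma_{i/2}(\cW) = \cW$. By separability there is a sequence $(w_n)$ in $\cW$ such that both $(w_n)$ and the sequence of elements $v_n := \sigma_{i/2}(w_n)^*$ are total in $B$. Note that $\sigma_{i/2}(v_n) = w_n^*$. After rescaling,
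\[\sum_n \Vert w_n \Vert^2 \leq 1 \qquad \text{and} \qquad \sum_n \Vert T_1(w_n^*w_n) \Vert \leq 1.\]
For positive $x \in M_1$, define
\[\widetilde T(x) = \sum_n T(v_n^*xv_n).\]
This is a normal operator valued weight from $M_1$ to $M_{-1}$, because each $v_n$ commutes with $M_{-1}$. It is faithful, because $(v_n)$ is total in $B$. Put $\widetilde\Psi = \varphi \circ \widetilde T$.

a) For an entire element $q \in M_0$, two applications of (F2) give
\[\Psi(v_n^*q^*qv_n) = \psi\big(\sigma_{i/2}(q)\,T_1(w_n^*w_n)\,\sigma_{i/2}(q)^*\big) \leq \Vert T_1(w_n^*w_n) \Vert \, \psi(q^*q).\]
So $\widetilde\Psi(q^*q) \leq \psi(q^*q)$. This extends to all $q \in M_0$, since Gaussian averaging does not increase $\psi(q^*q)$ and $\widetilde\Psi$ is lower semi-continuous. For $y \in \cn_{T_0}$ and $q \in M_{-1}$, we deduce that $\widetilde\Psi(q^*y^*yq) \leq \Vert T_0(y^*y) \Vert \varphi(q^*q)$. Hence $y \in \cn_{\widetilde T}$. In particular $\widetilde T$ is semi-finite.

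b) For $x \in \cn_\Psi$, (F2) gives $\widetilde\Psi(x^*x) = \sum_n \Vert J_1w_nJ_1\Lambda_\Psi(x) \Vert^2$. So $r: \Lambda_\Psi(x) \mapsto \Lambda_{\widetilde\Psi}(x)$ extends to a contraction commuting with $M_1$, and $r^*r = J_1(\sum_n w_n^*w_n)J_1$. It is injective because $(w_n)$ is total in $B$. Assertion b) is now immediate from the definitions. Together with \eqref{LambdaT}, it shows that $r$ commutes with $J_1M_{-1}J_1$.
\end{proof}

\subsection{Intermediate subalgebras}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $M_0$ is properly infinite, and we have \eqref{regular} at our disposal. Fix an intermediate subalgebra $M_0 \subset N \subset M_1$.

{\bf Step 1.} $N = M_0 \vee (N \cap M_{-3}')$.

Put $B = M_{-3}' \cap M_1$ and $T = T_0 \circ T_1$. If $a \in \cn_{T_2} \cap M_0'$ and $b \in \cn_{T_3} \cap M_1'$, then $ba \in M_{-1}' \cap M_3$ and
\[T_2 \circ T_3(a^*b^*ba) \leq \Vert T_3(b^*b) \Vert \, T_2(a^*a).\]
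So $T_2 \circ T_3$ is semi-finite on $M_{-1}' \cap M_3$. In view of \eqref{two steps}, Lemma \ref{total} applies to the tower $(M_{2k-1})_k$ and gives $\cK(T,B) = L^2(M_1)$.

Take $\widetilde T$ and $r$ from Proposition \ref{change}. By b), $\cK(\widetilde T,B)$ contains the closure of the range of $r$. The polar decomposition of $r$ shows that this closure is isomorphic to $L^2(M_1)$ as an $M_{-1}$-$M_{-1}$-bimodule. By a) and \eqref{regular}, $\widetilde T$ is semi-finite on $M_{-2}' \cap M_0$. This algebra is contained in both $B$ and $N$, so $\widetilde T$ is semi-finite on each of them.

Theorem \ref{splitting}, applied to $M_{-3} \subset M_{-1} \subset M_1$ and $\widetilde T$, now gives $N = M_{-1} \vee (N \cap B)$. This proves Step 1.

{\bf Step 2.} $N = M_1 \cap (N' \cap M_4)'$.

The inclusion $M_1 \subset M_2$ is regular by \eqref{regular}, and $N_1 := J_1N'J_1$ is one of its intermediate subalgebras. By Step 1,
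\begin{equation}\label{N1}
N_1 = M_1 \vee (N_1 \cap M_{-2}').
\end{equation}
Conjugating by $J_1$ and using \eqref{reflections}, we get $N' = M_1' \vee (N' \cap M_4)$. It remains to take commutants.

{\bf Step 3.} The description of the lattice.

The map $N \mapsto N \cap B$ is increasing, and by Step 1 it has the increasing left inverse $C \mapsto M_0 \vee C$. By Step 2, $N \cap B = B \cap D'$ with $D = N' \cap M_4 \subset M_0' \cap M_4$. Conversely, if $D \subset M_0' \cap M_4$ is any von Neumann subalgebra, then $M_1 \cap D'$ is an intermediate subalgebra whose image is $B \cap D'$. This identifies the range.

Finally, $\gamma^{-2}$ carries $M_{-3}' \cap M_1$ and $M_0' \cap M_4$ onto the subalgebras $M_1' \cap M_5$ and $M_4' \cap M_8$ of $M_1' \cap M_8$. So the lattice only depends on the standard invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth two}]
Assume that the inclusion has depth 2. Then there are operators $\zeta_i$ satisfying \eqref{zeta} and $\sum_i \zeta_i\zeta_i^* = 1$. Put $s_i = \Gamma\zeta_i$ and $t_i = J_0\zeta_iJ_0$. Using $\Gamma = J_1J_2$ and $\Gamma^2 = J_0J_2$, the relations \eqref{zeta} translate into
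\begin{align*}
s_i \in M_1, &\qquad s_iq = \gamma(q)s_i \quad \text{for } q \in M_0,\\
t_i \in M_0, &\qquad t_iq = \gamma(q)t_i \quad \text{for } q \in M_{-1}.
\end{align*}
Moreover $\sum_i s_is_i^* = \sum_i t_it_i^* = 1$.

If $x \in N$ commutes with $M_{-3} = \gamma(M_{-1})$, then $t_i^*xt_j \in N \cap M_{-1}'$ for all $i,j$, and $x = \sum_{i,j} t_i(t_i^*xt_j)t_j^*$. So Step 1 above gives $N = M_0 \vee (N \cap M_{-1}')$. In the same way, the elements $s_i$ turn \eqref{N1} into $N_1 = M_1 \vee (N_1 \cap M_0')$, which means that $N = M_1 \cap (N' \cap M_2)'$. The description of the lattice follows as in Step 3.

The assertion on crossed-products follows from Proposition \ref{crossed} below.
\end{proof}

\begin{rem}\label{expected}
In any depth, $N = M_0 \vee (N \cap M_{-1}')$ holds as soon as the regular weight $T_1$ is semi-finite on $N$. This follows from Lemma \ref{total} and Theorem \ref{splitting} applied to $M_{-1} \subset M_0 \subset M_1$. In particular it holds for all $N$ when $T_1$ is a conditional expectation.
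\end{rem}

\subsection{Examples of inclusions}

\begin{exmp}
If $T_1$ is a conditional expectation, then so is $T_3$. Regularity then only asks that $T_2$ be semi-finite on $M_0' \cap M_2$. For factors this is the definition of a discrete inclusion in \cite{ILP98}, and it is automatic in finite index. Theorem \ref{main} covers such inclusions with arbitrary centers and relative commutants.
\end{exmp}

\begin{exmp}\label{products}
For any von Neumann algebra $P$, the inclusion $\C \subset P$ is regular by the previous example. It has depth 2, since every right $P$-module is contained in a multiple of $L^2(P)$. The tower of a tensor product of two inclusions is the tensor product of the towers, and likewise for the weights $T_k$. So both regularity and depth 2 are stable under tensor products.
\end{exmp}

\begin{exmp}\label{hsm}
Longo, Tanimoto and Ueda \cite{LTU19} constructed a half-sided modular inclusion with trivial relative commutant. Such an inclusion is part of a strictly increasing family of factors $(M_t)_{t \in \R}$, in which $(M_k)_{k \in \Z}$ is the Jones tower. All the inclusions $M_s \subset M_t$, $s < t$, are isomorphic through translations and dilations. So the standard invariant is trivial, as it is for $M_0 \subset M_0$, although there is a continuum of intermediate subfactors. Thus Theorem \ref{main} fails for general inclusions.
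\end{exmp}

\section{Crossed-products}\label{section crossed}

We follow the conventions of \cite{Va01}. Let $\G$ be a locally compact quantum group and $H = L^2(\G)$. The multiplicative unitary $W \in L^\infty(\G) \ovt L^\infty(\hG)$ satisfies $\Delta_\G(a) = W^*(1 \ot a)W$ and $\Delta_{\hG}^{\rm op}(b) = W(b \ot 1)W^*$. The crossed-product of an action $\alpha: Q \to L^\infty(\G) \ovt Q$ is
\[M = \alpha(Q) \vee (L^\infty(\hG) \ot 1) \subset \B(H) \ovt Q.\]
In the introduction, $Q$ and $L^\infty(\hG)$ were identified with their copies in $M$. The action is {\it strictly outer} if $\alpha(Q)' \cap M = \C$.

The dual action $\widehat\alpha: M \to L^\infty(\hG) \ovt M$ sends $\alpha(q)$ to $1 \ot \alpha(q)$ and $b \ot 1$ to $\Delta_{\hG}^{\rm op}(b) \ot 1$. By the biduality theorem \cite[Theorem 2.6]{Va01}, the map
\[\Theta: \B(H) \ovt Q \to \B(H) \ovt M, \qquad \Theta(z) = (W \ot 1)\,(\id \ot \alpha)(z)\,(W^* \ot 1),\]
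extends $\widehat\alpha$ and is an isomorphism onto the crossed-product of $\widehat\alpha$. The following facts are due to Vaes \cite[Sections 3 and 5]{Va01}, see also \cite{En08}.

\begin{prop}\label{crossed}
For any action $\alpha$, the inclusion $\alpha(Q) \subset M$ is regular and has depth 2. Its basic construction is $M_2 = \B(H) \ovt Q$.
\end{prop}
\begin{proof}
By \cite[Section 3]{Va01}, $M$ is in standard form on $H \ot L^2(Q)$, with $J\alpha(q)J = 1 \ot J_QqJ_Q$. This identifies $M_2$. The same result for $\widehat\alpha$ gives $L^2(M_2) = H \ot L^2(M)$, where $M$ acts on the left through $\widehat\alpha$ and on the right on the second leg. As $\widehat\alpha$ is trivial on $\alpha(Q)$, this is a multiple of the $\alpha(Q)$-$M$-bimodule $L^2(M)$.

Let $T_1$ be the canonical operator valued weight of the crossed-product, obtained by integrating $\widehat\alpha$. By \cite[Section 5]{Va01}, $\Theta$ carries $T_2$ to the canonical operator valued weight of the crossed-product of $\widehat\alpha$. The latter restricts to a Haar weight on the copy of $L^\infty(\G)'$, which commutes with $\alpha(Q)$. So $T_2$ is semi-finite on $\alpha(Q)' \cap M_2$. The same argument for $\widehat\alpha$ in place of $\alpha$ deals with $T_3$.
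\end{proof}

To make Theorem \ref{depth two} explicit we need to know $\alpha(Q)' \cap M_2$. Since $\Theta(\alpha(Q)) = 1 \ot \alpha(Q)$, we have
\begin{equation}\label{relcom}
\Theta(\alpha(Q)' \cap M_2) \subset \B(H) \ovt (\alpha(Q)' \cap M).
\end{equation}

\subsection{Free actions of groups}

For a group action $\sigma: G \actson Q$, the element $\alpha(q)$ is the function $g \mapsto \sigma_g^{-1}(q)$. Let $\rho$ be the right regular representation, and put $\theta_g = \Ad(\rho_g) \ot \sigma_g \in \operatorname{Aut}(M_2)$. Then $M = Q \rtimes G$ is the fixed point algebra of $\theta$, see \cite[Chapter X]{Ta03}.

\begin{proof}[Proof of Theorem \ref{free}]
Put $A = L^\infty(G) \ovt \cZ(Q)$. The action on $A$ in the statement is the restriction of $\theta$.

{\bf Claim.} $\alpha(Q)' \cap M_2 = A$.

Clearly $A$ commutes with $\alpha(Q)$. Conversely, take $z \in \alpha(Q)' \cap M_2$. By \eqref{relcom} and the assumption, $\Theta(z)$ lies in $\B(H) \ovt \alpha(Q)$, so it commutes with $1 \ot L^\infty(G) \ot 1$. Hence $(\id \ot \alpha)(z)$ commutes with $\Delta_G(L^\infty(G)) \ot 1$, in addition to $1 \ot L^\infty(G) \ot 1$. These two algebras generate $L^\infty(G \times G) \ot 1$. So $z \in L^\infty(G) \ovt Q$. As $z$ commutes with $\alpha(Q)$, almost all its values are central. This proves the claim.

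Let $N$ be an intermediate subalgebra and put $D = N' \cap M_2$. Then $D \subset A$ by the claim, $D$ contains the center $1 \ot \cZ(Q)$ of $M_2$, and $D$ is $\theta$-invariant because $\theta$ fixes $N$ pointwise. By Theorem \ref{depth two}, $N = M \cap D'$. So our map is onto.

Now take $D$ as in the statement and put $N = M \cap D'$. We finish the proof by showing that $N' \cap M_2 = D$. The algebra $\cN = M_2 \cap D'$ is $\theta$-invariant, its fixed point algebra is $N$, and it contains $L^\infty(G) \ot 1$, on which $\theta$ acts by translations. An action with such a copy of $L^\infty(G)$ is a dual action \cite[Chapter II.2]{NT79}, so that $\cN = N \vee (L^\infty(G) \ot 1)$.

Any $z \in N' \cap M_2$ lies in the abelian algebra $A$, and therefore commutes with $\cN$. In particular it commutes with the relative commutant of $D$ in $\B(H) \ovt \cZ(Q)$. In a type ${\rm I}$ algebra, a von Neumann subalgebra containing the center equals its relative bicommutant. Hence $z \in D$. The reverse inclusion is obvious.
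\end{proof}

When $Q$ is a factor, the algebras $D$ are the algebras $L^\infty(K \backslash G)$ for closed subgroups $K < G$, and $M \cap D' = Q \rtimes K$, see \cite[Section 2.3]{BB18}. When $Q = L^\infty(X)$, the hypothesis of Theorem \ref{free} says that the non-singular action $G \actson X$ is essentially free \cite{Sa77}. The following case lies in between.

\begin{cor}\label{core}
Let $Q$ be any von Neumann algebra, with continuous core $c(Q)$ and flow of weights $\R \actson X$. Then $\cL(Q \subset c(Q))$ is isomorphic to the lattice of von Neumann algebras $L^\infty(X) \subset D \subset L^\infty(\R \times X)$ that are invariant under the diagonal flow.
\end{cor}
\begin{proof}
The basic construction of $Q \subset c(Q)$ is the crossed-product $c(Q) \rtimes \R$ by the dual action, and $N \mapsto JN'J$ is an order reversing bijection from $\cL(Q \subset c(Q))$ onto $\cL(c(Q) \subset c(Q) \rtimes \R)$. By the relative commutant theorem of \cite{CT77}, $Q' \cap c(Q) = \cZ(c(Q))$. Conjugating by $J$, we get $c(Q)' \cap (c(Q) \rtimes \R) = \cZ(c(Q)) = L^\infty(X)$. So Theorem \ref{free} applies to the dual action.
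\end{proof}

\subsection{Proof of Theorem \ref{tensor}}

Assume that $\alpha$ is strictly outer and take $z \in \alpha(Q)' \cap M_2$. By \eqref{relcom}, there is $d \in \B(H)$ with
\[(\id \ot \alpha)(z) = W^*(d \ot 1)W \ot 1.\]
The middle leg of this operator lies in $L^\infty(\G) \cap L^\infty(\hG) = \C$. So $z = d_1 \ot 1$ for some $d_1 \in \B(H)$ with $(d \ot 1)W = W(d_1 \ot 1)$. Slicing gives $da = ad_1$ for all $a \in L^\infty(\G)$, and hence $d = d_1 \in L^\infty(\G)'$. We conclude that $\alpha(Q)' \cap M_2 = L^\infty(\G)' \ot 1$, and that $\Theta$ acts on this algebra as $d \ot 1 \mapsto d \ot 1 \ot 1$.

Put $B = P \ovt L^\infty(\hG)$, viewed inside $P \ovt M$, and $\delta = \id \ot \Delta_{\hG}^{\rm op}: B \to B \ovt L^\infty(\hG)$. Call a von Neumann subalgebra $C \subset B$ {\it invariant} if $\delta(C) \subset C \ovt L^\infty(\hG)$. For any von Neumann subalgebra $C \subset B$, define an intermediate subalgebra of $1 \ot \alpha(Q) \subset P \ovt M$ by
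\[N_C = \{x \in P \ovt M \, \vert \, (\id \ot \widehat\alpha)(x) \in C \ovt M\}.\]

Let $N$ be an arbitrary intermediate subalgebra. By Proposition \ref{crossed} and Example \ref{products}, the inclusion is regular of depth 2, with basic construction $\B(L^2(P)) \ovt M_2$. So Theorem \ref{depth two} provides a von Neumann algebra $D \subset \B(L^2(P)) \ovt L^\infty(\G)'$ such that $N = (P \ovt M) \cap (D \ot 1)'$. Applying $\id \ot \Theta$, we see that $x \in P \ovt M$ lies in $N$ if and only if $(\id \ot \widehat\alpha)(x)$ commutes with $D \ot 1 \ot 1$. This means that $N = N_C$, where $C = B \cap D' = N \cap B$. The algebra $C$ is invariant, because $C \subset N_C$.

Conversely let $C$ be invariant, so that $C \subset N_C \cap B$. If $c \in N_C \cap B$, then $z = \delta(c)$ belongs to $C \ovt L^\infty(\hG)$ and satisfies $(\delta \ot \id)(z) = (\id \ot \Delta_{\hG}^{\rm op})(z)$. By \cite[Theorem 2.7]{Va01}, applied to the restriction of $\delta$ to $C$, every such $z$ lies in $\delta(C)$. Hence $N_C \cap B = C$.

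Thus $C \mapsto N_C$ and $N \mapsto N \cap B$ are inverse bijections. Finally, the intermediate subalgebra generated by $1 \ot \alpha(Q)$ and an invariant $C$ is contained in $N_C$. So its intersection with $B$ is $C$, and it must be equal to $N_C$. \qed

\begin{rem}
For $P = \C$, if $N_C$ is globally invariant under the dual action then $C$ is a coideal on both sides. This fails when $\G$ is the dual of a finite group and $C$ comes from a non-normal subgroup. So the question on quantum groups in \cite{BB18}, which is phrased in terms of invariance under the dual action, has to be read in terms of one sided coideals.
\end{rem}

\end{document}
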